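\documentclass[runningheads]{llncs}
\usepackage{hyperref}
\usepackage{amsmath, amssymb}
\usepackage{enumitem}

\newcommand{\GG}{\mathrm{GG}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\unitvec}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\shift}[2]{{\overrightarrow{#1}}^{#2}}
\spnewtheorem{prob}{Problem}{\bfseries}{}

\begin{document}

\title{Non-separable simplices with covering factor $2 - o(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
A finite family of convex bodies is non-separable if every hyperplane with members on both sides meets a member.
Goodman and Goodman conjectured in 1945 that a non-separable family of homothets of a convex body $K \subseteq \R^d$ with ratios $\tau_i > 0$ fits into a translate of $(\sum_i \tau_i) K$.
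This is false, and Bezdek and L\'angi asked for the least factor $\GG(d)$ by which the latter body has to be enlarged.
Earlier lower bounds all come from the plane, the best one being $\GG(d) \ge 1.063$.

We prove that $\GG(d) \ge 2 - O(1/\sqrt{d})$.
Our families consist of $d+1$ translates of a simplex, placed along the cyclic shifts of a geometric progression.
This pattern was introduced by Mayrhofer, Schade and Weltge to obtain lattice-free simplices of large width.

We also show that $2$ is the exact limit for all families generated in this way by a monotone vector.
Whether $\GG(d)$ is bounded remains open.
\end{abstract}

\section{Introduction}
A finite family of convex bodies in $\R^d$ is called \emph{non-separable} if there is no hyperplane that misses all members and has at least one member on each side.
The notion goes back to a question of Erd\H{o}s, answered by Goodman \& Goodman~\cite{goodman}: non-separable disks of radii $r_1,\dots,r_m$ can be covered by one disk of radius $r_1 + \dots + r_m$.
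It was studied further by Hadwiger~\cite{hadwiger}, and we refer to~\cite{survey,revisited} for recent accounts.

It is natural to replace the disk by an arbitrary convex body $K \subseteq \R^d$.
The \emph{covering factor} of a family $\F = \{x_i + \tau_i K : i = 1,\dots,m\}$ with $\tau_1,\dots,\tau_m > 0$ is
\[
    \lambda(\F) := \min \Big\{ \lambda > 0 : \bigcup \F \subseteq t + \lambda \cdot (\tau_1 + \dots + \tau_m) \cdot K \text{ for some } t \in \R^d \Big\}.
\]
Let $\GG(d)$ denote the supremum of $\lambda(\F)$ over all convex bodies $K \subseteq \R^d$ and all non-separable families of this form.
Goodman \& Goodman conjectured that $\GG(d) = 1$.
Seventy years later, Bezdek \& L\'angi~\cite{bezdek} confirmed the conjecture for centrally symmetric $K$ and disproved it in general.
They posed the problem of determining $\GG(d)$, and asked in particular whether it is bounded by an absolute constant~\cite[Problem~1]{bezdek}.
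The best upper bound in the literature is $\GG(d) \le (d+1)/2$, due to Akopyan, Balitskiy \& Grigorev~\cite{akopyan}.

Lower bounds have been hard to come by.
The counterexample in~\cite{bezdek} consists of three triangles and gives
\[
    \GG(2) \ge \frac{2}{3} + \frac{2}{3\sqrt{3}} \approx 1.0516,
\]
which is optimal for three members in the plane.
Very recently, Lian, Xue \& Yuan~\cite{lian} used a cyclic recurrence to arrange $303$ triangles, and obtained
\[
    \GG(2) \ge \frac{250000000}{235141779} \approx 1.0632.
\]
These examples carry over to every dimension, since $\GG(d)$ is non-decreasing in $d$, see~\cite{bezdek}.
To our knowledge, no better bound was available for any $d$, and it was not known whether $\GG(d)$ depends on $d$ at all.

We show that higher dimensions allow for much larger covering factors.
Our main result reads as follows.
\begin{theorem}
    \label{thmMain}
    For every $d \ge 2$, there is a non-separable family $\F_d$ of $d+1$ translates of a $d$-dimensional simplex with
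    \[
        \lambda(\F_d) > 1 + \left( 1 - \sqrt{\frac{2}{d+1}} \right)^2.
    \]
\end{theorem}
Consequently,
\[
    \GG(d) \ge 2 - O(1/\sqrt{d}).
\]
Theorem~\ref{thmMain} improves the previous record in every dimension $d \ge 3$.
Together with $\GG(2) \le 3/2$, it shows that $\GG(d)$ does depend on $d$.
It does not decide whether $\GG(d)$ is bounded, but it shows that an absolute bound cannot be smaller than $2$.

The idea behind our families is due to Mayrhofer, Schade \& Weltge~\cite{msw}.
They constructed lattice-free simplices of lattice width $2d - O(\sqrt{d})$ whose facet normals are the cyclic shifts of a geometric progression.
We use the same vectors to position translates of a simplex.
What has to be added is an argument that handles all real directions, whereas lattice width only involves integer ones.
It rests on an identity that, for each partition of the family into two parts, exhibits a common point of the two convex hulls.

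Section~\ref{secMain} contains the construction and the proof of Theorem~\ref{thmMain}.
In Section~\ref{secBackground}, we explain how geometric progressions arise and prove that no monotone vector can take the construction beyond $2$.
Explicit values for small dimensions are collected in Section~\ref{secSmall}, and Section~\ref{secQuestions} lists the questions we have to leave open.

\section{Non-separable simplices with large covering factor}
\label{secMain}

To make the symmetry of our families visible, we describe them inside a hyperplane of $\R^n$, where $n := d+1$.
Coordinates are indexed by $0,1,\dots,d$, and all indices are read modulo $n$.
Let
\[
    \Delta := \conv \{\unitvec_0,\dots,\unitvec_d\} = \{ x \in \R^n : x \ge \zero,\ \langle \one,x \rangle = 1 \}.
\]
For $a \in \R^n$, we write $\shift{a}{i}$ for the vector whose $j$-th entry is $a_{j-i}$.
We consider the sets
\begin{equation}
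    \label{eqFamily}
    K_i := \Delta - \shift{a}{i} \qquad (i = 0,1,\dots,d),
\end{equation}
all of which lie in the hyperplane
\[
    H := \{ x \in \R^n : \langle \one,x \rangle = 1 - \langle \one,a \rangle \}.
\]
Let $\pi \colon \R^n \to \R^d$ be the map that deletes the last coordinate, and put
\[
    \F(a) := \{\pi(K_0),\dots,\pi(K_d)\}.
\]
In this section, we fix a number $q \in (0,1)$ and choose
\begin{equation}
    \label{eqProfile}
    a_j := \frac{1+q}{1-q^n} \cdot q^j \qquad (j = 0,1,\dots,d).
\end{equation}
We will verify three properties of this choice.

\begin{enumerate}[label=(\Alph*),leftmargin=3em]
    \item \label{propTranslates} $\F(a)$ consists of $n$ distinct translates of the $d$-dimensional simplex $\pi(\Delta)$.
    \item \label{propHulls} For every nonempty proper subset $S$ of $\{0,\dots,d\}$, the convex hulls of $\bigcup_{i \in S} K_i$ and $\bigcup_{i \notin S} K_i$ intersect.
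    \item \label{propCover} The least $\rho > 0$ for which a translate of $\rho \cdot \pi(\Delta)$ contains $\bigcup \F(a)$ is
    \begin{equation}
        \label{eqRho}
        \rho = 1 + (1+q) \cdot \left( \frac{n}{1-q^n} - \frac{1}{1-q} \right).
    \end{equation}
\end{enumerate}

Before turning to their proofs, we derive the main result from them.
\begin{proof}[of Theorem~\ref{thmMain}]
    Suppose that some hyperplane of $\R^d$ misses all members of $\F(a)$ and has members on both sides.
    Let $S$ collect the indices of the members on one side.
    Then the convex hulls of $\bigcup_{i \in S} \pi(K_i)$ and $\bigcup_{i \notin S} \pi(K_i)$ lie in opposite open halfspaces.
    As $\pi$ is linear, this contradicts~\ref{propHulls}.
    Hence $\F(a)$ is non-separable.

    By~\ref{propTranslates}, the homothety ratios sum to $n$, so~\ref{propCover} yields $\lambda(\F(a)) = \rho/n$.
    Writing $\eta := 1-q$ and using $q^n > 0$, we get
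    \begin{equation}
        \label{eqEta}
        \rho > 1 + (2-\eta) \cdot \left( n - \frac{1}{\eta} \right) = 2n + 2 - \eta n - \frac{2}{\eta}.
    \end{equation}
    We now take $\eta = \sqrt{2/n}$, which lies in $(0,1)$ because $n \ge 3$.
    The resulting family $\F_d := \F(a)$ satisfies
    \[
        \lambda(\F_d) = \frac{\rho}{n} > 2 - 2\sqrt{\frac{2}{n}} + \frac{2}{n} = 1 + \left( 1 - \sqrt{\frac{2}{n}} \right)^2. \quad \qed
    \]
\end{proof}

Property~\ref{propTranslates} is immediate.
The map $\pi$ restricts to an affine bijection from any hyperplane with normal $\one$ onto $\R^d$.
Thus $\pi(\Delta)$ is a $d$-dimensional simplex, and $\pi(K_i) = \pi(\Delta) - \pi(\shift{a}{i})$.
These translates are distinct since the largest entry of $\shift{a}{i}$ occurs only at position $i$.

The proof of~\ref{propHulls} uses the following relation between consecutive shifts.

\begin{lemma}
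    \label{lemRecurrence}
    For every $i$, we have $\shift{a}{i} - q \cdot \shift{a}{i+1} = (1+q) \cdot \unitvec_i$.
\end{lemma}
\begin{proof}
    For $m \in \{0,\dots,d\}$, the entry of the left-hand side at position $i+m$ is $a_m - q \cdot a_{m-1}$.
    If $m \ge 1$, this vanishes by~\eqref{eqProfile}.
    If $m = 0$, it equals
    \[
        a_0 - q \cdot a_d = \frac{1+q}{1-q^n} \cdot (1 - q^n) = 1+q. \quad \qed
    \]
\end{proof}

\begin{lemma}
    \label{lemFour}
    For all $i$ and $k$, the point
    \[
        p := - \frac{q}{1+q} \cdot \left( \shift{a}{i+1} + \shift{a}{k+1} \right)
    \]
    lies in both $\conv(K_i \cup K_{k+1})$ and $\conv(K_k \cup K_{i+1})$.
\end{lemma}
\begin{proof}
    Since $\unitvec_i \in \Delta$, we have $\unitvec_i - \shift{a}{i} \in K_i$ and $\unitvec_i - \shift{a}{k+1} \in K_{k+1}$.
    By Lemma~\ref{lemRecurrence},
    \begin{align*}
        \left( \unitvec_i - \shift{a}{i} \right) + q \cdot \left( \unitvec_i - \shift{a}{k+1} \right)
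        & = \left( (1+q) \cdot \unitvec_i - \shift{a}{i} \right) - q \cdot \shift{a}{k+1} \\
        & = - q \cdot \shift{a}{i+1} - q \cdot \shift{a}{k+1} \\
        & = (1+q) \cdot p.
    \end{align*}
    Dividing by $1+q$ expresses $p$ as a convex combination of a point of $K_i$ and a point of $K_{k+1}$.
    The definition of $p$ is symmetric in $i$ and $k$, so the second inclusion follows by exchanging their roles. \qed
\end{proof}

Now let $S$ be as in~\ref{propHulls}.
Going once around the cycle $0,1,\dots,d,0$, we leave $S$ at some step and enter $S$ at another.
That is, there are indices $i$ and $k$ with
\[
    i \in S, \quad i+1 \notin S, \quad k \notin S, \quad k+1 \in S.
\]
Then $K_i$ and $K_{k+1}$ belong to one part, while $K_k$ and $K_{i+1}$ belong to the other.
The point $p$ from Lemma~\ref{lemFour} therefore lies in both convex hulls, which proves~\ref{propHulls}.

We prove~\ref{propCover} in a form that applies to every vector $a$.

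\begin{lemma}
    \label{lemCover}
    Let $a \in \R^n$ be arbitrary and let $\mu$ be its largest entry.
    The least $\rho > 0$ for which a translate of $\rho \cdot \pi(\Delta)$ contains $\bigcup \F(a)$ is $1 + n\mu - \langle \one,a \rangle$.
\end{lemma}
\begin{proof}
    Under the bijection $\pi \colon H \to \R^d$, the translates of $\rho \cdot \pi(\Delta)$ correspond to the sets $t + \rho \Delta$ with
    \begin{equation}
        \label{eqSum}
        \langle \one,t \rangle + \rho = 1 - \langle \one,a \rangle.
    \end{equation}
    For such $t$, we have $t + \rho \Delta = \{x \in H : x \ge t\}$.
    The minimum of $x_j$ over $K_i$ is $-a_{j-i}$, so the minimum of $x_j$ over $K_0 \cup \dots \cup K_d$ is $-\mu$.
    Hence $t + \rho \Delta$ contains all sets $K_i$ if and only if $t \le -\mu \cdot \one$.
    By~\eqref{eqSum}, this forces $\rho \ge 1 + n\mu - \langle \one,a \rangle$, and $t = -\mu \cdot \one$ attains equality. \qed
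\end{proof}

The vector in~\eqref{eqProfile} has $\mu = (1+q)/(1-q^n)$ and $\langle \one,a \rangle = (1+q)/(1-q)$.
Inserting these values into Lemma~\ref{lemCover} gives~\eqref{eqRho}.

\section{A continuous view}
\label{secBackground}

We now describe what leads to the vector~\eqref{eqProfile}, and how far families of the form~\eqref{eqFamily} can go.
The first part of this discussion is informal and is not used in any proof.

For large $n$, think of a decreasing vector $a$ as a sample of a smooth decreasing function $y \colon [0,1) \to \R$.
Its periodic extension jumps up by some amount $J$ at the integers.
The shifts of $a$ then trace out the closed curve $x(s) = y(\cdot - s)$, and Lemma~\ref{lemCover} predicts the covering factor
\[
    y(0) - \int_0^1 y(r) \, \mathrm{d}r.
\]
So we would like $J$ to be large and $y$ to drop quickly.

The constraint comes from non-separability.
A linear functional $c$ that splits the family takes the separating value at two points $x(s)$ and $x(t)$, which the curve passes in opposite directions.
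The hyperplane is blocked as soon as one of these two crossings is slow enough.
The sum of the two speeds is $|\langle c, x'(s) - x'(t) \rangle|$.
Each velocity consists of a point mass of size $J$, caused by the jump, and a smooth part.
The two point masses together contribute at most $J$ times the width of $\Delta$ in direction $c$.
Since $\langle c, x(s) - x(t) \rangle = 0$, the smooth parts contribute nothing if
\[
    y' = -\gamma \cdot y + \beta
\]
for some constants $\gamma$ and $\beta$.
In that case, the slower crossing advances by at most $J/2$ widths from one member to the next, and we can afford $J = 2$.

The solutions are exponential functions, as for the equation $y'' = \gamma \cdot y'$ found in~\cite{msw}.
With $J = 2$, their covering factor is about $2 - 2/\gamma$.
Discretizing costs a further $\gamma/n$, and the two losses balance at $\gamma = \sqrt{2n}$.
These are the terms that appear in~\eqref{eqEta}, with $\gamma = \eta n$.

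There is also an exact link to~\cite{msw}.
The vectors $t$ for which $t + \Delta$ lies in the smallest covering simplex form a translate $P$ of $(\rho - 1) \Delta$.
By Lemma~\ref{lemRecurrence}, the shifts of $a$ are a basis of $\R^n$.
In the coordinates $t = - \sum_i z_i \shift{a}{i}$, the simplex $P$ is given by
\[
    \langle \one,z \rangle = 1, \qquad \sum_{i=0}^d a_{j-i} z_i \le a_0 \quad (j = 0,1,\dots,d).
\]
This is the lattice-free simplex of~\cite{msw} with parameter $\delta = 1/q$, and $\rho - 1$ is the lower bound on its lattice width proved there.

Lattice-freeness is obtained in~\cite{msw} for every monotone vector, not only for geometric progressions.
One may therefore hope to do better with another monotone vector.
The next result shows that this can only affect the lower-order term.

\begin{theorem}
    \label{thmMonotone}
    Let $a \in \R^n$ be non-constant with $a_0 \ge a_1 \ge \dots \ge a_d$.
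    If $\F(a)$ is non-separable, then $a_0 - a_d \le 2$ and $\lambda(\F(a)) \le 2 - 1/n$.
\end{theorem}
\begin{proof}
    Suppose that $a_0 - a_d > 2$, and let $k \in \{1,\dots,d\}$ be the smallest index with $a_k < a_0 - 1$.
    Then $a_{k-1} \ge a_0 - 1 > a_d + 1$, so we have
    \begin{equation}
        \label{eqGaps}
        a_0 - a_k > 1 \quad \text{and} \quad a_{k-1} - a_d > 1.
    \end{equation}
    Define $c := \unitvec_0 + \dots + \unitvec_{k-1}$ and $s := \langle c,a \rangle = a_0 + \dots + a_{k-1}$.
    We claim that $\langle c, \shift{a}{i} \rangle < s - 1$ for every $i \in \{1,\dots,d\}$.

    Indeed, $\langle c, \shift{a}{i} \rangle$ is the sum of the entries of $a$ over a set $I$ of $k$ cyclically consecutive indices that does not start at $0$.
    If $0 \notin I$, then monotonicity gives
    \[
        \langle c, \shift{a}{i} \rangle \le a_1 + \dots + a_k = s - (a_0 - a_k).
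    \]
    If $0 \in I$, then also $d \in I$.
    The other $k-1$ entries sum to at most $s - a_{k-1}$, and hence
    \[
        \langle c, \shift{a}{i} \rangle \le s - (a_{k-1} - a_d).
    \]
    In both cases, the claim follows from~\eqref{eqGaps}.

    On $\Delta$, the functional $\langle c,\cdot \rangle$ takes values in $[0,1]$.
    It is therefore at most $1 - s$ on $K_0$, and strictly greater than $1-s$ on the compact set $K_1 \cup \dots \cup K_d$.
    Thus a hyperplane of $H$ separates $K_0$ strictly from the other sets.
    Its image under $\pi$ shows that $\F(a)$ is separable, a contradiction.

    We conclude that $a_0 - a_d \le 2$.
    The $n$ shifts of a non-constant monotone vector are distinct, so Lemma~\ref{lemCover} yields
    \[
        n \cdot \lambda(\F(a)) = 1 + \sum_{j=1}^d (a_0 - a_j) \le 1 + 2d = 2n - 1. \quad \qed
    \]
\end{proof}

By Theorems~\ref{thmMain} and~\ref{thmMonotone}, the supremum of the covering factors of non-separable families $\F(a)$ with non-increasing $a$ tends to exactly $2$ as $d \to \infty$.

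\section{Small dimensions}
\label{secSmall}

Properties~\ref{propTranslates}--\ref{propCover} hold for every $q \in (0,1)$, and for small $d$ it pays to choose $q$ more carefully than in the proof of Theorem~\ref{thmMain}.
For $d = 2$ and $d = 3$, formula~\eqref{eqRho} simplifies to
\[
    \rho = 1 + \frac{(1+q)(2+q)}{1+q+q^2} \quad \text{and} \quad \rho = 1 + \frac{3+2q+q^2}{1+q^2},
\]
respectively.
Evaluating $\rho/n$ gives the following lower bounds on $\GG(d)$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{10pt}
\begin{tabular}{c|c|l}
    $d$ & $q$ & $\lambda(\F(a))$ \\
    \hline
    $2$ & $(\sqrt{3}-1)/2$ & $(2 + 2/\sqrt{3})/3 \approx 1.0516$ \\
    $3$ & $\sqrt{2}-1$ & $(3+\sqrt{2})/4 \approx 1.1036$ \\
    $4$ & $1/2$ & $178/155 \approx 1.1484$ \\
    $5$ & $1/2$ & $25/21 \approx 1.1905$
\end{tabular}
\end{center}

The first row recovers the value of Bezdek \& L\'angi~\cite{bezdek}.
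The second row shows that four tetrahedra already do better than the best planar family known.
In these two rows, $\rho - 1$ equals $1 + 2/\sqrt{3}$ and $2 + \sqrt{2}$.
These are the lattice widths of the lattice-free triangle of Hurkens~\cite{hurkens} and of the lattice-free tetrahedron of Codenotti \& Santos~\cite{codenotti}.

We can also name a dimension from which on the planar constant is certainly exceeded.

\begin{corollary}
    For every $d \ge 23$, we have $\GG(d) > 3/2 \ge \GG(2)$.
\end{corollary}
\begin{proof}
    For $q = 3/4$, inequality~\eqref{eqEta} reads $\rho > 7n/4 - 6$, and the right-hand side is at least $3n/2$ whenever $n \ge 24$.
    The second inequality is the case $d = 2$ of the bound $\GG(d) \le (d+1)/2$ from~\cite{akopyan}. \qed
\end{proof}

\section{Open questions}
\label{secQuestions}

The main question we leave open is whether our lower bound is asymptotically tight.

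\begin{prob}
    Does $\GG(d) \le 2$ hold for every $d$?
\end{prob}

An affirmative answer would give $\GG(d) = 2 - o(1)$ and would settle the boundedness question of Bezdek \& L\'angi with the optimal constant.
Theorem~\ref{thmMonotone} confirms the bound for the families~\eqref{eqFamily} with non-increasing $a$.
Its proof only needs to cut off a single member, and it relies on monotonicity to do so.

\begin{prob}
    Is there a vector $a \in \R^{d+1}$ for which $\F(a)$ is non-separable and has covering factor greater than $2$?
\end{prob}

In the plane, our construction is optimal among families with three members~\cite{bezdek}, but additional members of varying sizes give larger factors~\cite{lian}.
We do not know whether either statement extends to dimension three.

\begin{prob}
    Is $(3+\sqrt{2})/4$ the largest covering factor of a non-separable family with four members in $\R^3$?
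    How much can be gained by using more members?
\end{prob}

\end{document}
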